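\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\Pm}{\mathcal P^-}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Imbert--Silvestre estimates by touching with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the H\"older estimate and the Harnack
inequality of Imbert and Silvestre for elliptic equations imposed only at
points of large gradient. One family of cones replaces the measure estimate,
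the doubling lemma and the covering argument. Viscosity solutions are treated
directly, with no regularization.
\end{abstract}

\section{Introduction}

The subject of this note is a theorem of Imbert and Silvestre \cite{is}: if a
function obeys a uniformly elliptic equation at its points of large gradient,
then it is H\"older continuous and satisfies a Harnack inequality. We give a
short proof which starts from the definition of viscosity solution.

For such an equation, a test function is useless unless it is steep at the
point where it touches. In \cite{is} this is arranged by lifting cusps of a
fixed shape. The outcome is that a non-negative super-solution which is small
at one point is bounded on a small fraction of the ball. A barrier and a
covering lemma are then needed, at every scale, to make that fraction large.

The new idea here is to keep the tip of the test function fixed, in position
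and in height, and to vary its slope. We replace the super-solution $u$ by
$w=(1+u)^{-1/p}$. Given a point $x$ with $w(x)<s$, we flatten the cone
$s+a|z-x|$ until it touches $w$ from above. The cone is still steep at that
moment, and the equation forces the contact point into the layer
$\{s<w<2s\}$. The vertex is a locally Lipschitz function of the contact point,
with a universal constant. Up to a boundary term, this gives
\[ |\{w<s\}| \le L\, |\{s<w<2s\}|, \]
which is the geometric decay that a covering lemma normally provides.

\paragraph{Main results.} Fix $0<\lambda\le\Lambda$ and $\gamma\ge0$. We write
$\Pp(X)=\Lambda\tr X^+-\lambda\tr X^-$ and $\Pm(X)=-\Pp(-X)$ for the Pucci
operators on symmetric $d\times d$ matrices. Following \cite{is}, set
\[
M^\pm(X,\xi)=\begin{cases}
\mathcal P^\pm(X)\pm\Lambda|\xi| & \text{if } |\xi|\ge\gamma,\\
\pm\infty & \text{if } |\xi|<\gamma.
\end{cases}
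\]
We study the pair of viscosity inequalities
\begin{equation}\label{e:main}
M^-(D^2u,\grad u)\le C_0 \quad\text{and}\quad M^+(D^2u,\grad u)\ge -C_0
\qquad\text{in } B_1\subset\R^d.
\end{equation}
The first one means that $M^-(D^2\varphi,\grad\varphi)\le C_0$ at every local
minimum of $u-\varphi$ with $\varphi\in C^2$. The second one is the first one
for $-u$. A constant is \emph{universal} if it depends only on $d$, $\lambda$
and $\Lambda$.

\begin{thm}[H\"older estimate]\label{t:holder}
There are universal constants $\alpha\in(0,1)$ and $C$ with the following
property. If $C_0>0$, and $u\in C(B_1)$ satisfies \eqref{e:main} and
$\|u\|_{L^\infty(B_1)}\le C_0$, then
\[ \|u\|_{C^\alpha(B_{1/2})}\le C\,(1+\gamma/C_0)^\alpha\, C_0 . \]
\end{thm}

\begin{thm}[Harnack inequality]\label{t:harnack}
There is a universal constant $C$ with the following property. If $C_0\ge0$,
and $u\in C(B_1)$ is non-negative and satisfies \eqref{e:main}, then
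\[ \sup_{B_{1/2}}u\le C\Big(\inf_{B_{1/2}}u+C_0+\gamma\Big). \]
\end{thm}

\begin{remark}
Theorem~\ref{t:holder} is \cite[Theorem 1.1]{is}, with the dependence on
$\gamma/C_0$ given in \cite[Remark 1.2]{is}. Theorem~\ref{t:harnack} gives
\cite[Theorem 1.3]{is} with the constant
$C\big(1+\gamma/(C_0+\inf_{B_{1/2}}u)\big)$.
\end{remark}

The proofs use no covering lemma, ABP estimate, inf-convolution, Alexandrov
theorem or area formula. Besides the basic properties of Lebesgue measure, we
quote one fact: a map from a subset of $\R^d$ to $\R^d$ with Lipschitz constant
$k$ multiplies outer measure by at most $k^d$ \cite[Chapter 2]{eg}.

\paragraph{Known results.} For $\gamma=0$ these are the estimates of Krylov and
Safonov \cite{ks}; see also \cite{cc}. For $\gamma>0$, a second proof was found
by Mooney \cite{mooney15}, who also allows a drift in $L^d$, a case we do not
treat. He obtains the measure estimate from paraboloids and a dyadic
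decomposition, then proves a doubling lemma and concludes with the covering
argument of \cite{is}. The recent extension by Phan \cite{phan}, where the
Harnack inequality appears in the additive form above, also follows the scheme
of \cite{is}.

The closest work in spirit is Mooney's later paper \cite{mooney19}. It removes
the covering argument for uniformly elliptic equations by showing that new
contact points fill a fixed fraction of the set not yet touched. It uses
envelopes of paraboloids, inf-convolution, Alexandrov's theorem and the area
formula. It does not address $\gamma>0$, and its paraboloids may touch with
small gradient.

Several of our ingredients are borrowed. Comparing the measure of a set of
vertices with that of the contact points goes back to Cabr\'e \cite{cabre} and
Savin \cite{savin}. Placing a singular tip where $u$ is large, so that contact
cannot occur at the tip, is the idea of \cite{is}. Cones of least slope are a
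standard tool for the infinity Laplacian \cite{ceg}, and bounding a level set
by an intermediate layer recalls De Giorgi's method \cite{dg}.
Lemma~\ref{l:power} is the usual computation for the barrier $|x|^{-p}$, written
as a change of unknown. Lemma~\ref{l:slopes} is a variant of the $C^{1,1}$
estimate for convex envelopes in \cite[Chapter 3]{cc}. Finally, we deduce the
Harnack inequality from the H\"older estimate and a polynomial bound for infima
on small balls, as Luiro, Parviainen and Saksman do in \cite[Lemma 4.1]{lps},
using the classical weighted maximum found in \cite[Section 7]{is}. What appears
to be new is Lemma~\ref{l:layer} and its proof.

\paragraph{Organization of the paper.} Section~\ref{s:pre} contains the scaling
and two lemmas on test functions. The cone argument is in
Section~\ref{s:main}. It gives the $L^\eps$ estimate in Section~\ref{s:leps}.
Theorems~\ref{t:holder} and~\ref{t:harnack} are proved in
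Sections~\ref{s:holder} and~\ref{s:harnack}.

\section{Preliminaries}\label{s:pre}

\subsection{Scaling}\label{s:scaling}

Let $B_r(z)\subset B_1$, $K>0$ and $c\in\R$. If $u$ satisfies one of the
inequalities \eqref{e:main}, then $(u(z+r\,\cdot)-c)/K$ satisfies it with
$r^2C_0/K$ and $r\gamma/K$ in place of $C_0$ and $\gamma$. Here we use that
the first order coefficient becomes $r\Lambda\le\Lambda$. Each inequality
remains true when $C_0$ or $\gamma$ is increased.

We call $u$ a \emph{normalized super-solution} if $u:B_1\to[0,\infty)$ is lower
semi-continuous and $M^-(D^2u,\grad u)\le1$ in $B_1$ with $\gamma=1$.

\subsection{A change of unknown}

Until the end of Section~\ref{s:leps}, $u$ is a normalized super-solution and
\[
w=(1+u)^{-1/p},\qquad p=\frac{2\Lambda(d+1)+4}{\lambda}>4,\qquad
N=\frac{9d\Lambda}{\lambda}\ge9 .
\]
Thus $w$ is upper semi-continuous and $0<w\le1$. The equation for $u$ will enter
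only through the next lemma.

\begin{lemma}[The inequality for $w$]\label{l:power}
Let $\psi$ be $C^2$ near $y\in B_1$. If $w-\psi$ has a local maximum at $y$ and
$|\grad\psi(y)|\ge1/2$, then
\[ \Pp(D^2\psi(y))\ge 2\Lambda d\,\frac{|\grad\psi(y)|^2}{w(y)}>0. \]
\end{lemma}

\begin{proof}
After adding a constant, we have $\psi(y)=w(y)$. Then $\varphi=\psi^{-p}-1$
touches $u$ from below at $y$. With $\kappa=p\,w(y)^{-p-1}>4$, we have at that
point
\[
\grad\varphi=-\kappa\grad\psi,\qquad
D^2\varphi=\kappa\Big(\frac{p+1}{w}\,\grad\psi\otimes\grad\psi-D^2\psi\Big).
\]
In particular $|\grad\varphi|>1$, so that
$\Pm(D^2\varphi)-\Lambda|\grad\varphi|\le1$. We divide by $\kappa$ and use
$\Pm(X-Y)\ge\Pm(X)-\Pp(Y)$. Since $|\grad\psi|\ge1/2$ and $w\le1$, we get
\[
\Pp(D^2\psi)\ge\lambda(p+1)\frac{|\grad\psi|^2}{w}-\Lambda|\grad\psi|-1
\ge(\lambda p-2\Lambda-4)\frac{|\grad\psi|^2}{w}
=2\Lambda d\,\frac{|\grad\psi|^2}{w}. \qedhere
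\]
\end{proof}

\subsection{Slopes at nearby contact points}

If two paraboloids touch $w$ from above at nearby points with very different
slopes, their minimum has a sharp ridge. The next proof rounds off that ridge
and obtains a test function forbidden by Lemma~\ref{l:power}.

\begin{lemma}[Comparison of slopes]\label{l:slopes}
Let $A\ge1$, and let $y_1,y_2\in B_{1/2}$ satisfy $4NA|y_1-y_2|<1$. Suppose that
$|\xi_1|\ge1$ and
\[
w(z)\le Q_i(z):=w(y_i)+\xi_i\cdot(z-y_i)+\frac A2|z-y_i|^2
\qquad\text{for } z\in B_1,\ i=1,2.
\]
Then $|\xi_1-\xi_2|\le2NA|y_1-y_2|$.
\end{lemma}

\begin{proof}
The function $Q_1-Q_2$ is affine, with gradient $q=\xi_1-\xi_2+A(y_2-y_1)$, and
it is non-negative at $y_2$. It suffices to show that $|q|\le NA|y_1-y_2|$. If
this fails, we can choose $h>|y_1-y_2|$ with $NAh\le|q|$ and $4NAh<1$. Put
$t(z)=q\cdot(z-y_1)/|q|$ and consider
\[
\psi(z)=Q_1(z)+\frac A2|z-y_1|^2-\frac{NA}{9}\,(t(z)+h)^2
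\]
on the compact set $S=\{z: -h\le t(z)\le2h,\ |z-y_1|\le Nh/2\}\subset B_1$. On
$S$, the term we subtract is at most $NAh^2$. We check that $\psi\ge w$ on
$\partial S$.
\begin{itemize}
\item Where $t=-h$, the subtracted term vanishes, so $\psi\ge Q_1$.
\item Where $|z-y_1|=Nh/2$, the middle term is $N^2Ah^2/8\ge NAh^2$, so
$\psi\ge Q_1$.
\item Where $t=2h$, we have $Q_1-Q_2\ge q\cdot(z-y_2)\ge|q|h\ge NAh^2$, so
$\psi\ge Q_2$.
\end{itemize}
But $y_1\in S$ and $\psi(y_1)<w(y_1)$. Hence $w-\psi$ has a local maximum in the
interior of $S$. At that point,
\[
|\grad\psi-\xi_1|\le NAh+\tfrac23NAh<\tfrac12,\qquad
\Pp(D^2\psi)\le2A\Lambda d-\tfrac29NA\lambda=0,
\]
where the second bound uses the subadditivity of $\Pp$. As $|\xi_1|\ge1$, this
contradicts Lemma~\ref{l:power}.
\end{proof}

\section{Main new lemma}\label{s:main}

\begin{lemma}[A layer estimate]\label{l:layer}
Assume that $u(x_0)\le1$ for some $x_0\in B_{1/5}$. For $0<s\le1/4$, let
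$U=\{w<s\}\cap B_{1/5}$. Then
\begin{enumerate}
\item[(i)] for each $x\in U$ there is $y\in B_s(x)$ with $s<w(y)<2s$;
\item[(ii)] $|U|\le L\,|\{s<w<2s\}\cap B_{1/5+s}|$, where $L=(5N)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. Touching $w$ with cones from above.} Fix $x\in U$ and consider
the upper semi-continuous function
\[ z\longmapsto\frac{w(z)-s}{|z-x|},\qquad z\in B_1\setminus\{x\}. \]
It is negative near $x$, and smaller than $5/4$ where $|z-x|\ge4/5$. It is larger
than $5/4$ at $x_0$, because $w(x_0)\ge2^{-1/4}>3/4$ and $|x_0-x|<2/5$. Since
$\overline{B_{4/5}(x)}\subset B_1$, it attains a maximum $a>1$ at some point
$y\in B_1\setminus\{x\}$. In other words,
\begin{equation}\label{e:cone}
w(z)\le s+a|z-x|\quad\text{for all } z\in B_1,\text{ with equality at } z=y.
\end{equation}
We call any such $y$ a \emph{contact point} of $x$, and we write
\[ \ell=|y-x|,\qquad \sigma=w(y)-s=a\ell,\qquad \xi=a\,\frac{y-x}{\ell}. \]
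Thus $\xi$ is the gradient of the cone at $y$, $|\xi|=a$, and
\begin{equation}\label{e:vertex}
x=y-\sigma\,\frac{\xi}{|\xi|^2}.
\end{equation}

\medskip\noindent
\textbf{Step 2. Contact points lie in the layer.} The Hessian of the cone at $y$
has the eigenvalue $0$ in the radial direction and $a/\ell=a^2/\sigma$ in the
other $d-1$ directions. Lemma~\ref{l:power} gives
\[ 2\Lambda d\,\frac{a^2}{s+\sigma}\le\Lambda(d-1)\,\frac{a^2}{\sigma}. \]
Therefore $0<\sigma<s$ and $\ell=\sigma/a<s$. This proves (i). It also shows
that every contact point belongs to the Borel set
\[ E=\{s<w<2s\}\cap B_{1/5+s}\subset B_{1/2}. \]

\medskip\noindent
\textbf{Step 3. The vertex is a locally Lipschitz function of the contact
point.} Let $F$ be a non-empty compact subset of the open set $U$, and let
$\eta=\dist(F,\R^d\setminus U)>0$. Take $x_1,x_2\in F$ with contact points
$y_1,y_2$, and define $a_i,\ell_i,\sigma_i,\xi_i$ as in Step 1. We claim that
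\begin{equation}\label{e:lip}
h:=|y_1-y_2|<\frac{\eta^2}{4N}\quad\Longrightarrow\quad|x_1-x_2|\le5Nh.
\end{equation}

Number the points so that $A:=a_1/\ell_1\ge a_2/\ell_2$. We have $A\ge1$. We also
have $A=\sigma_1/\ell_1^2\le\eta^{-2}$, because $y_1\notin U$. By \eqref{e:cone}
and the inequality $2\ell_i|z-x_i|\le|z-x_i|^2+\ell_i^2$,
\[
w(z)\le s+a_i\,\frac{|z-x_i|^2+\ell_i^2}{2\ell_i}
=w(y_i)+\xi_i\cdot(z-y_i)+\frac{a_i}{2\ell_i}|z-y_i|^2 .
\]
So Lemma~\ref{l:slopes} applies and yields $|\xi_1-\xi_2|\le2NAh<1/2$. In
particular $a_1\le2a_2$. Evaluating \eqref{e:cone} for each cone at the contact
point of the other, we also get
$|\sigma_1-\sigma_2|\le\max(a_1,a_2)\,h\le2a_2h$. Now we use \eqref{e:vertex}
and the identity
\[
\left|\frac{\xi_1}{|\xi_1|^2}-\frac{\xi_2}{|\xi_2|^2}\right|
=\frac{|\xi_1-\xi_2|}{|\xi_1|\,|\xi_2|},
\]
which is checked by squaring. Since $\sigma_1A=a_1^2$, we obtain
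\[
|x_1-x_2|\le h+\frac{|\sigma_1-\sigma_2|}{a_2}
+\sigma_1\frac{|\xi_1-\xi_2|}{a_1a_2}
\le3h+2N\,\frac{a_1}{a_2}\,h\le5Nh .
\]

\medskip\noindent
\textbf{Step 4. Comparing the measures.} Partition $\R^d$ into a grid of
half-open cubes $R$ of diameter less than $\eta^2/(4N)$. Let $F_R$ be the set of
points of $F$ which have a contact point in $R$. By \eqref{e:lip}, each of these
contact points determines its vertex in $F$, and $F_R$ is the image of a subset
of $E\cap R$ under a map with Lipschitz constant $5N$. So the outer measure of
$F_R$ is at most $L|E\cap R|$. Summing over $R$ gives $|F|\le L|E|$. The
supremum over all compact sets $F\subset U$ gives (ii).
\end{proof}

\begin{remark}
When $w$ is smooth, Step 3 corresponds to a short computation, which we include
only as an explanation. With $\xi=\grad w(y)$ and $n=\xi/a$, the derivative of
the right side of \eqref{e:vertex} with respect to $y$ is
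\[ I-n\otimes n-\frac{\ell}{a}\,(I-2n\otimes n)\,D^2w(y). \]
Contact gives $D^2w(y)\le(a/\ell)I$, and the equation gives $\Pp(D^2w(y))>0$.
Together they give $|D^2w(y)|\le Ca/\ell$, so both $a$ and $\ell$ cancel. This is
why each vertex is free to select its own scale.
\end{remark}

\section{The $L^\eps$ estimate}\label{s:leps}

\begin{thm}[$L^\eps$ estimate]\label{t:leps}
There are universal constants $\eps>0$ and $C_1$ such that, if $u$ is a
normalized super-solution and $u\le1$ at some point of $B_{1/5}$, then
\[ |\{u\ge t\}\cap B_{1/5}|\le C_1t^{-\eps}\qquad\text{for all } t>0. \]
\end{thm}

\begin{proof}
Let $m(s)=|\{w<s\}\cap B_{1/5}|/|B_1|$ and $\theta=L/(L+1)\in(2/3,1)$. For
$0<s\le1/4$, the shell $B_{1/5+s}\setminus B_{1/5}$ has measure at most
$sd\,|B_1|$. Lemma~\ref{l:layer}(ii) thus gives
$m(s)\le L\,(m(2s)-m(s)+sd)$, that is, $m(s)\le\theta\,(m(2s)+sd)$. Because
$\theta>2/3$, it follows that
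\[ m(s)+2sd\le\theta\,\big(m(2s)+4sd\big). \]
By induction, $m(2^{-k})\le(1+d)\,\theta^{k-1}$ for all $k\ge1$. Since
$u\ge2^{kp}$ implies $w<2^{-k}$, the theorem holds with $\eps$ defined by
$2^{-p\eps}=\theta$.
\end{proof}

\section{H\"older continuity}\label{s:holder}

What remains is the classical decay of oscillation.

\begin{proof}[Proof of Theorem~\ref{t:holder}]
Fix a universal $T\ge1$ with $C_1T^{-\eps}<|B_{1/5}|/2$, and define
$\alpha\in(0,1)$ by $5^{-\alpha}=1-1/(2T)$. Let $z\in B_{1/2}$. For $0<r\le1/2$,
denote by $\omega(r)$ the oscillation of $u$ in $B_r(z)$. We claim that
\begin{equation}\label{e:osc}
\omega(r/5)\le\max\big\{5^{-\alpha}\omega(r),\ 2T(C_0+\gamma)r\big\}.
\end{equation}
Set $K=\omega(r)/(2T)$. If $K\le(C_0+\gamma)r$, the claim is clear. Otherwise, by
Section~\ref{s:scaling}, both
\[
\frac{u(z+r\,\cdot)-\inf_{B_r(z)}u}{K}\qquad\text{and}\qquad
\frac{\sup_{B_r(z)}u-u(z+r\,\cdot)}{K}
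\]
are normalized super-solutions. Their sum is $2T$, so one of them is at least
$T$ on at least half of $B_{1/5}$. By Theorem~\ref{t:leps}, that one exceeds $1$
everywhere in $B_{1/5}$. Hence
$\omega(r/5)\le\omega(r)-K=5^{-\alpha}\omega(r)$, which proves \eqref{e:osc}.

Let $\rho=C_0/(2C_0+2\gamma)\le1/2$. For $r=5^{-k}\rho$, the second term in the
maximum equals $5TC_0\,5^{-(k+1)}$. Starting from $\omega(\rho)\le2C_0$, we get
by induction
\[ \omega(5^{-k}\rho)\le5TC_0\,5^{-k\alpha}\qquad\text{for all } k\ge0. \]
Consequently $|u(x)-u(z)|\le25\,TC_0\,(|x-z|/\rho)^\alpha$ when $|x-z|<\rho$. The
same bound holds for all other $x\in B_1$, because $|u|\le C_0$. As
$\rho^{-\alpha}\le2(1+\gamma/C_0)^\alpha$, the theorem follows.
\end{proof}

\section{Harnack inequality}\label{s:harnack}

By Lemma~\ref{l:layer}(i), a large value of $u$ drops by half within a short
distance. The H\"older estimate limits how short that distance can be.

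\begin{proof}[Proof of Theorem~\ref{t:harnack}]
Suppose first that $C_0=\gamma=1$ and $u(0)\le1$. We show that $u\le C_2$ in
$B_{1/10}$ for a universal $C_2$. Let $x$ be a maximum point of
$(1/5-|z|)^pu(z)$ in $\overline{B_{1/5}}$, and write $H=u(x)$ and $2r=1/5-|x|$.
It suffices to bound $r^pH$ by a universal constant, so we may assume that $r>0$
and $H\ge2\cdot4^p$.

By the choice of $x$, we have $u\le2^pH$ in $B_r(x)$. Theorem~\ref{t:holder},
with $C_0=\gamma=1$, applies to $u(x+r\,\cdot)/(2^pH)$, whose value at the
origin is $2^{-p}$. It provides a universal $\mu>0$ such that
\[ u\ge H/2\quad\text{in } B_{\mu r}(x). \]
On the other hand, let $s=(1+H/2)^{-1/p}\le1/4$. The function $w=(1+u)^{-1/p}$
satisfies $w(x)<s$. Lemma~\ref{l:layer}(i) gives a point $y\in B_s(x)$ with
$w(y)>s$, that is, with $u(y)<H/2$. Therefore $\mu r\le s\le(H/2)^{-1/p}$, and
$r^pH\le2\mu^{-p}$ as required.

In the general case we may assume $C_0>0$, since the case $C_0=0$ follows by
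passing to the limit. Put $v=u+C_0+\gamma$. For $z\in B_{1/2}$, the first part
applies to the function $x\mapsto u(z+x/2)/v(z)$ and shows that
$v\le(C_2+1)\,v(z)$ in $B_{1/20}(z)$. The segment between any two points of
$B_{1/2}$ splits into $20$ pieces of length less than $1/20$. Hence
$\sup_{B_{1/2}}v\le(C_2+1)^{20}\inf_{B_{1/2}}v$.
\end{proof}

\end{document}
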